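\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,xcolor,hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true,citecolor=darkblue,linkcolor=darkblue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tri}{\mathfrak{A}_\nu}
\newcommand{\Tam}{\operatorname{Tam}_\nu}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\horiz}{horiz}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}

\subjclass[2020]{05E45, 52B20, 14T15}
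\keywords{Tamari lattices, regular triangulations, mixed subdivisions,
tropical hyperplanes}

\begin{document}

\title{Geometry of $\nu$-Tamari lattices via a stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ceballos, Padrol and Sarmiento realized the Hasse diagram of the $\nu$-Tamari
lattice in three ways: by a regular triangulation inside a product of two
simplices, by a fine mixed subdivision, and by an arrangement of tropical
hyperplanes. We give a short, self-contained proof of their theorem. A lattice
path is read as a sequence of operations on a stack. The successive top entries
give the vertices of a simplex, and a one-line recursion gives a supporting
hyperplane for its lift. This yields the triangulation, its regularity, the
bijection with lattice paths and the tropical vertex coordinates in a single
argument, with no volume computation and no enumeration. A Tamari rotation
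postpones one pop, and so exchanges one vertex of the simplex.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The \defn{Tamari lattice} orders Dyck paths by rotations, and its Hasse diagram
is the graph of the associahedron. Questions on diagonal harmonics led
F.~Bergeron and Pr\'eville-Ratelle to extend it to the \defn{$m$-Tamari
lattice}~\cite{BPR}. Pr\'eville-Ratelle and Viennot~\cite{PRV} then attached to
every lattice path $\nu$ the \defn{$\nu$-Tamari lattice} $\Tam$, whose elements
are the paths that stay weakly above~$\nu$. The choice $\nu=(\sfN\sfE^m)^n$
gives back the $m$-Tamari lattice.

\subsection{Three realizations of the \texorpdfstring{$\nu$}{v}-Tamari lattice}

Bergeron drew some small $m$-Tamari lattices as subdivided associahedra and
asked for a general construction~\cite{Bergeron}. Ceballos, Padrol and
Sarmiento found one for every $\nu$. Our purpose is to give a simpler proof of
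their main result~\cite[Theorem~1.1]{CPS19}.

\begin{theorem}[Theorems~\ref{thm:triangulation} and~\ref{thm:flips},
Corollaries~\ref{cor:mixed} and~\ref{cor:tropical}]\label{thm:main}
For every lattice path $\nu$ with $a$ east steps and $b$ north steps, the Hasse
diagram of $\Tam$ is isomorphic to each of the following graphs:
\begin{enumerate}
\item the dual graph of a regular triangulation of a subpolytope of
$\Delta_a\times\Delta_b$;
\item the dual graph of a coherent fine mixed subdivision of a generalized
permutahedron, which can be taken in $\RR^a$ as well as in $\RR^b$;
\item the edge graph of the complex of bounded cells of a tropical hyperplane
arrangement, which can be taken in $\TP^a\cong\RR^a$ as well as in
$\TP^b\cong\RR^b$.
\end{enumerate}
\end{theorem}

The subpolytope has one vertex for each lattice point $(i,j)$ weakly above
$\nu$, and we lift that vertex to height $ij$. Like any lifting, this one
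induces a regular subdivision, so the only task is to find its cells. Running a
stack along a path $\mu\in\Tam$ produces a set $T(\mu)$ of $a+b+1$ lattice
points. We check, in a few lines each, that
\begin{itemize}
\item every cell is non-crossing,
\item every non-crossing set lies in some $T(\mu)$, and
\item every $T(\mu)$ is a cell.
\end{itemize}
The sets $T(\mu)$ are therefore the maximal cells, and their size forces them
to be simplices. The same stack shows which of them are adjacent.

Only the basic properties of polyhedral subdivisions are assumed
\cite[Chapter~2]{DRS}: the lower faces of a lifted polytope project to a
subdivision, the maximal cells of a subdivision are full-dimensional, and a
cell of codimension one lies in at most two of them.

\subsection{Earlier proofs and related ideas in the literature}

In the Catalan case the triangulation and the mixed subdivision go back to
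Gelfand, Graev and Postnikov~\cite{GGP} and to Stanley and Pitman~\cite{SP}.
The proof for general $\nu$ in~\cite{CPS19} starts from maximal non-crossing
bipartite graphs. It shows that they are spanning trees, that their simplices
meet properly because non-crossing matchings are unique, and that they cover
the polytope by a volume count. Regularity comes from a criterion of Santos,
Stump and Welker~\cite{SSW}. The bijection with paths uses a second volume
comparison, and the tropical coordinates are verified separately.

Pilaud~\cite{Pilaud} extended the tree approach to Cambrian lattices, and
Ceballos~\cite{Ceballos} extended it to alt $\nu$-Tamari lattices. Von Bell,
Gonz\'alez D'Le\'on, Mayorga Cetina and Yip~\cite{BGMY} obtained a
triangulation of a flow polytope with the same dual graph. Their argument rests
on the triangulation theorem of Danilov, Karzanov and Koshevoy~\cite{DKK} and
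on the correspondence between flips and rotations from~\cite{CPS19}. The
tropical realization has since been carried over to all framed triangulations
of flow polytopes~\cite{FCB}, and there is another realization by brick
polyhedra~\cite{CM}. None of these results is used below.

The objects we construct are known ones, and several ideas are borrowed. The
map $\mu\mapsto T(\mu)$ is the bijection of~\cite[Section~3.3]{CPS19}. It is
called \emph{right flushing} in~\cite{CPS20}, the work closest to our
combinatorial part, where it is analyzed after a study of rotations of trees.
Our vector $f$ is a variant of the bracket vectors of~\cite{HT,CPS20}. Pilaud
uses a stack to construct non-crossing matchings~\cite{Pilaud}. Quadratic
heights appear in~\cite{CPS19}, and explicit vertex coordinates
in~\cite{CPS19,Ceballos}. Lemma~\ref{lem:noncrossing} is the classical Monge
exchange argument, see~\cite{Hoffman}. Section~\ref{sec:realizations} spells
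out the cases we need of the Cayley trick~\cite{HRS} and of tropical
duality~\cite{DS,FR}. The contribution of this paper is the direct passage
between paths and lower faces in Lemmas~\ref{lem:complete}
and~\ref{lem:support}, which removes the need to study the trees themselves.

\subsection{Structure of the paper}

Section~\ref{sec:triangulation} constructs the triangulation,
Section~\ref{sec:flips} determines its dual graph, and
Section~\ref{sec:realizations} completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:properties} is not needed for that proof. It recovers two
further results of~\cite{CPS19}, including the answer to Bergeron's question.

\section{The \texorpdfstring{$\nu$}{v}-associahedral triangulation}
\label{sec:triangulation}

Write $[n]=\{0,1,\dots,n\}$. Fix a path $\nu$ from $(0,0)$ to $(a,b)$ with unit
steps $\sfE$ (east) and $\sfN$ (north). For $j\in[b]$, let $(r_j,j)$ be the
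last point of $\nu$ in row $j$, so that $r_0\le\dots\le r_b=a$. Put
\[
A=\{(i,j): j\in[b],\ i\in[r_j]\},\qquad
\cU=\conv\{(\bfe_i,\bfe_j):(i,j)\in A\}\subseteq\Delta_a\times\Delta_b,
\]
where $\Delta_n=\conv\{\bfe_0,\dots,\bfe_n\}\subset\RR^{n+1}$. The polytope
$\cU$ contains the vertex $(\bfe_0,\bfe_b)$ of $\Delta_a\times\Delta_b$ and all
its neighbors, so $\dim\cU=a+b$. For $F\subseteq A$ we write
$F_j=\{i:(i,j)\in F\}$.

\subsection{\texorpdfstring{$\nu$}{v}-Dyck paths and their stacks}

A \defn{$\nu$-Dyck path} is a path from $(0,0)$ to $(a,b)$ with steps $\sfE$
and $\sfN$ whose lattice points all lie in $A$.

\begin{definition}
Walk along a $\nu$-Dyck path $\mu$ with a \defn{stack} that initially holds
$0,1,\dots,r_0$, from bottom to top.
\begin{itemize}
\item An east step pops the top entry.
\item The north step into row $j$ pushes $r_{j-1}+1,\dots,r_j$, in this order.
\end{itemize}
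The \defn{record} of a lattice point of $\mu$ is the pair $(i,j)\in A$, where
$i$ is the current top entry and $j$ is the current row. Let \defn{$T(\mu)$} be
the set of all records.
\end{definition}

At the point $(s,j)$ the stack has $r_j-s+1$ entries. Thus the $\nu$-Dyck paths
are exactly the walks that never pop $0$ and end in row $b$ with only $0$ left.

The stack always increases from bottom to top, so the top entry strictly
decreases along each row of $\mu$. Distinct points of $\mu$ therefore have
distinct records, and
\begin{equation}\label{eq:size}
|T(\mu)|=a+b+1.
\end{equation}
Moreover $T(\mu)$ determines $\mu$, since both have the same number of points
in each row.

\subsection{The sets \texorpdfstring{$T(\mu)$}{T} form a flag regular
triangulation}

Lift the vertex $(\bfe_i,\bfe_j)$ of $\cU$ to height $ij$, and let
\defn{$\tri$} be the induced regular subdivision. We identify each cell with
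the subset of $A$ that indexes its vertices. The affine functions on $\cU$ are
those with values $x_i+y_j$ at the vertices, for $x\in\RR^{a+1}$ and
$y\in\RR^{b+1}$. Hence the \defn{cells} of $\tri$ are the sets
\begin{equation}\label{eq:cell}
C(x,y)=\{(i,j)\in A: x_i+y_j=ij\},
\quad\text{where } x_i+y_j\le ij \text{ on all of } A.
\end{equation}
Two points $(i,j)$ and $(i',j')$ of $A$ \defn{cross} if $i<i'\le r_j$ and
$j<j'$. A subset of $A$ is \defn{non-crossing} if it contains no such pair.

\begin{theorem}\label{thm:triangulation}
The subdivision $\tri$ is a triangulation of $\cU$, and $\mu\mapsto T(\mu)$ is
a bijection from the $\nu$-Dyck paths to its maximal simplices. Its cells are
the non-crossing subsets of $A$.
\end{theorem}

We split the proof into the three statements announced in the introduction.

\begin{lemma}\label{lem:noncrossing}
Every cell is non-crossing.
\end{lemma}

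\begin{proof}
If $(i,j),(i',j')\in C(x,y)$ cross, then $(i,j')$ and $(i',j)$ lie in $A$, and
\[
ij+i'j'=(x_i+y_{j'})+(x_{i'}+y_j)\le ij'+i'j.
\]
This contradicts $(i'-i)(j'-j)>0$.
\end{proof}

\begin{lemma}\label{lem:complete}
Every non-crossing set $F$ is contained in some $T(\mu)$.
\end{lemma}

\begin{proof}
Build $\mu$ row by row. In row $j<b$, step east until $\min F_j$ is on top
(take no east step if $F_j$ is empty), and then step north. In row $b$, step
east until only $0$ is left.

An entry $i'$ popped in row $j<b$ satisfies $\min F_j<i'\le r_j$. As $F$ is
non-crossing, $i'$ belongs to no $F_{j'}$ with $j'>j$. So, inductively, all of
$F_j$ is in the stack when we arrive in row $j$. The rule can therefore be
followed, it never pops $0$, and every element of $F_j$ is on top at some point
of row $j$.
\end{proof}

Given a $\nu$-Dyck path $\mu$ and $1\le i\le a$, let \defn{$f(i)$} be the row
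in which $i$ is popped, and let \defn{$\pi(i)$} be the entry directly under $i$
while $i$ is in the stack. Since $\pi(i)<i$, we can define $x=x(\mu)$ and
$y=y(\mu)$ by
\begin{equation}\label{eq:coordinates}
x_0=0,\qquad x_i=x_{\pi(i)}+f(i)\,\bigl(i-\pi(i)\bigr),\qquad
y_j=-\max_{i\in[r_j]}(x_i-ij).
\end{equation}

\begin{lemma}\label{lem:support}
The set $T(\mu)$ is the cell $C(x(\mu),y(\mu))$.
\end{lemma}

\begin{proof}
Fix $j$ and put $\varphi(i)=x_i-ij$ for $i\in[r_j]$. By the choice of $y_j$ we
have $x_i+y_j\le ij$, with equality exactly when $i$ maximizes $\varphi$. For
$i\ge1$,
\[
\varphi(i)-\varphi(\pi(i))=\bigl(f(i)-j\bigr)\bigl(i-\pi(i)\bigr)
\]
has the sign of $f(i)-j$. In particular, an entry popped before row $j$ is not
a maximizer. The other elements of $[r_j]$ form the stack on arrival in
row~$j$. Going up this stack, $\varphi$ strictly increases as far as the
highest entry that is not popped in row $j$, and is constant from there on. The
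maximizers are that entry and the ones above it. These are precisely the
entries that appear on top in row~$j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangulation}]
By the three lemmas, each $T(\mu)$ is a cell and each cell lies in some
$T(\mu)$. The sets $T(\mu)$ are distinct and of equal size, so they are exactly
the maximal cells. Each has dimension $a+b$ and, by~\eqref{eq:size}, has
$a+b+1$ vertices. It is thus a simplex. All its subsets are then cells, and the
last statement follows from Lemmas~\ref{lem:noncrossing}
and~\ref{lem:complete}.
\end{proof}

\begin{remark}
Viewing $(i,j)$ as an arc from a node $i$ to a node $\overline j$ turns
non-crossing sets into the $(I,\overline J)$-forests of~\cite{CPS19}, up to
relabeling the nodes. So $\tri$ is the same triangulation as theirs. The proof
also works for any heights $h$ with $h(i,j)+h(i',j')>h(i,j')+h(i',j)$ on
crossing pairs. One replaces $ij$ by $h(i,j)$ and uses the recursion
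$x_i=x_{\pi(i)}+h(i,f(i))-h(\pi(i),f(i))$.
\end{remark}

\section{Flips and \texorpdfstring{$\nu$}{v}-Tamari rotations}
\label{sec:flips}

We recall the order of~\cite{PRV}. For $p=(s,j)\in A$ let $\horiz(p)=r_j-s$. A
\defn{valley} of a $\nu$-Dyck path $\mu$ is a point $p$ that $\mu$ enters by an
east step and leaves by a north step. Let $q$ be the next point of $\mu$ with
$\horiz(q)=\horiz(p)$, and let $\beta$ be the part of $\mu$ from $p$ to $q$.
The \defn{rotation} at $p$ is the operation
\[
\mu=\alpha\,\sfE\,\beta\,\gamma\ \longrightarrow\
\mu'=\alpha\,\beta\,\sfE\,\gamma,
\]
and $\Tam$ is the order on $\nu$-Dyck paths generated by the relations
$\mu<\mu'$.

\begin{theorem}\label{thm:flips}
The map $\mu\mapsto T(\mu)$ is an isomorphism from the Hasse diagram of $\Tam$
to the dual graph of $\tri$.
\end{theorem}

The link with Section~\ref{sec:triangulation} is that the stack at $p$ has
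$\horiz(p)+1$ entries.

\begin{lemma}\label{lem:rotation}
In the rotation above, let $j<k$ be the rows of $p$ and $q$, let $i'$ be the
entry popped by the displayed step $\sfE$ of $\mu$, and let $i=\pi(i')$. Then
\[
T(\mu')=\bigl(T(\mu)\setminus\{(i,j)\}\bigr)\cup\{(i',k)\},
\]
where $(i,j)$ is the record of $p$, and both sets contain $(i',j)$ and $(i,k)$.
The value $f(i')$ rises from $j$ to $k$, and the other values of $f$ do not
change.
\end{lemma}

\begin{proof}
Let $S$ be the stack of $\mu$ at $p$; its top entry is $i$. The path $\beta$
starts with a north step, and the stack shrinks by at most one entry at a time.
Hence the stack is strictly larger than $S$ at all points between $p$ and $q$.
So $\beta$ pops exactly the entries that it pushes, and the stack at $q$ is $S$
again.

In $\mu'$, the steps of $\beta$ lie in the same rows as before. They perform
the same pushes and pops, now with $i'$ left on top of $S$. The step $\sfE$
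then pops $i'$ in row $k$, and from there on the two walks agree. From the end
of $\alpha$ to the start of $\gamma$, the records are
\[
\mu:\ \ (i',j),\ (i,j),\ R,\ (i,k),\qquad\qquad
\mu':\ \ (i',j),\ R,\ (i',k),\ (i,k),
\]
where $R$ is the list of records of the inner points of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flips}]
\emph{Rotations are the covering relations.} Each rotation raises one value of
$f$ and fixes the others, so there are no cycles. Let $\mu\to\mu'$ be a
rotation that raises $f(i')$. In any chain of rotations from $\mu$ to $\mu'$,
the first one must also raise $f(i')$. It therefore moves the east step of
$\mu$ that pops $i'$, and already leads to $\mu'$. Hence $\mu'$ covers $\mu$.
Conversely, every cover is a rotation because rotations generate the order.

\emph{Rotations are the adjacencies.} A rotation gives adjacent simplices by
Lemma~\ref{lem:rotation}. Conversely, suppose that $T(\mu)$ and $T(\lambda)$
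share all vertices but one. The two paths first separate in some row $j<b$, say
with $\mu$ going east and $\lambda$ going north. The last point $p$ of $\mu$ in
row $j$ is then a valley. Its record is not in $T(\lambda)$, because all
records of $\lambda$ in row $j$ are records of earlier points of $\mu$. So
$T(\mu)\cap T(\lambda)$ is $T(\mu)$ without the record of $p$. By
Lemma~\ref{lem:rotation} this cell also lies in $T(\mu')$, where $\mu'$ is the
rotation of $\mu$ at~$p$. It lies in at most two maximal simplices, so
$\lambda=\mu'$.
\end{proof}

This proves part~(1) of Theorem~\ref{thm:main}.

\section{The mixed and the tropical realizations}\label{sec:realizations}

The remaining realizations come from eliminating $y$, or $x$,
in~\eqref{eq:cell}. Following~\cite{DS}, define the \defn{types} of
$x\in\RR^{a+1}$ and of $y\in\RR^{b+1}$ by
\begin{align*}
M(x)&=\{(i,j)\in A: x_i-ij \text{ is maximal within row } j \text{ of } A\},\\
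M'(y)&=\{(i,j)\in A: y_j-ij \text{ is maximal within column } i
\text{ of } A\}.
\end{align*}

\begin{lemma}\label{lem:types}\leavevmode
\begin{enumerate}
\item The sets $M(x)$ are exactly the cells of $\tri$ that meet every row.
\item For such a cell $F$, the $|F|-b-1$ vectors $\bfe_i-\bfe_{\min F_j}$, with
$(i,j)\in F$ and $i\ne\min F_j$, are linearly independent.
\item Every maximal simplex, and the intersection of any two adjacent ones,
meets every row.
\end{enumerate}
The corresponding statements hold for $M'(y)$ and columns.
\end{lemma}

\begin{proof}
(1) The inequalities in~\eqref{eq:cell} say that
$y_j\le-\max_{i\in[r_j]}(x_i-ij)$ for all $j$. Row $j$ of $C(x,y)$ equals row
$j$ of $M(x)$ when equality holds, and is empty otherwise.

(2) Up to appending zeros, these are the directions of a set of edges of the
simplex $F$ that contains no cycle. The proofs of (1) and (2) for columns are
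the same.

(3) The set $T(\mu)$ meets every row. It meets every column because each entry
is on top at some point. In Lemma~\ref{lem:rotation}, the row and the column of
the removed point $(i,j)$ still contain $(i',j)$ and $(i,k)$.
\end{proof}

In the next two proofs we work with rows, in dimension $a$. Since
Lemma~\ref{lem:types} holds for columns too, the same words give the
realizations in dimension $b$.

\subsection{Subdivisions of generalized permutahedra}

For a set $S$ of indices let $\Delta_S=\conv\{\bfe_s:s\in S\}$. The polytopes
\[
P=\sum_{j\in[b]}\Delta_{[r_j]}\qquad\text{and}\qquad
P'=\sum_{i\in[a]}\Delta_{\{j\,:\,i\le r_j\}}
\]
have dimensions $a$ and $b$. As Minkowski sums of faces of a standard simplex,
they are generalized permutahedra~\cite[Section~6]{Postnikov}. In each sum, the
vertices of the summands are indexed by $A$, and we lift the one indexed by
$(i,j)$ to height~$ij$. The lower faces of the sum of the lifted simplices
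project, by definition, to a \defn{coherent mixed subdivision}. It is
\defn{fine} if each cell is a direct sum of faces of the summands.

\begin{corollary}\label{cor:mixed}
These subdivisions of $P$ and $P'$ are fine, and the dual graph of each is the
Hasse diagram of $\Tam$.
\end{corollary}

\begin{proof}
A sum of points, one from each lifted simplex, maximizes the functional
$(u,t)\mapsto\langle x,u\rangle-t$ if and only if each point maximizes it on
its own simplex. Hence the cells are the polytopes $P_F=\sum_j\Delta_{F_j}$
with $F=M(x)$ for some $x$. For the same reason $P_F\cap P_G=P_{F\cap G}$,
which is empty if $F\cap G$ misses a row. By Lemma~\ref{lem:types}(2), the sum
$P_F$ is direct and has dimension $|F|-b-1$. By parts (1) and~(3) of that
lemma, the maximal cells are the $P_{T(\mu)}$, and two of them share a facet
exactly when the corresponding simplices do. Now apply
Theorem~\ref{thm:flips}.
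\end{proof}

\subsection{Arrangements of tropical hyperplanes}

As in~\cite{CPS19}, we work in the part
$\RR^{a+1}/\RR(1,\dots,1)\cong\RR^a$ of $\TP^a$ where all coordinates are
finite, and we allow tropical hyperplanes to have infinite coefficients, that
is, missing terms. Consider the \defn{tropical hyperplanes}
\begin{align*}
H_j&=\bigl\{x:\textstyle\max_{i\,:\,(i,j)\in A}(x_i-ij)
\text{ is attained at least twice}\bigr\}\subset\TP^a, && j\in[b],\\
H'_i&=\bigl\{y:\textstyle\max_{j\,:\,(i,j)\in A}(y_j-ij)
\text{ is attained at least twice}\bigr\}\subset\TP^b, && i\in[a].
\end{align*}
The type of a point lists the closed sectors of these hyperplanes that contain
it. The cells of each arrangement are the closures of the sets on which the
type is constant. The bounded cells form the \defn{$\nu$-associahedron}.

\begin{corollary}\label{cor:tropical}
For each of the arrangements $(H_j)_{j\in[b]}$ and $(H'_i)_{i\in[a]}$, the edge
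graph of the complex of bounded cells is the Hasse diagram of $\Tam$. The
vertex of the path $\mu$ is the point $x(\mu)$, respectively $y(\mu)$,
of~\eqref{eq:coordinates}.
\end{corollary}

\begin{proof}
Let $F$ be a cell of $\tri$ that meets every row. By Lemma~\ref{lem:types}, the
set $\{x:M(x)=F\}$ is nonempty, and it is defined by $|F|-b-1$ independent
linear equations together with strict linear inequalities. So its dimension in
$\TP^a$ is $a+b+1-|F|$, and its closure is $X_F=\{x:M(x)\supseteq F\}$.

The vertices are therefore the cells $X_{T(\mu)}$, and $X_{T(\mu)}=\{x(\mu)\}$
by Lemma~\ref{lem:support}. The one-dimensional cells are the $X_F$ with
$|F|=a+b$. Such a cell is bounded if and only if it contains two vertices, that
is, if and only if $F$ lies in two maximal simplices. By
Lemma~\ref{lem:types}(3), every adjacent pair arises in this way. Now apply
Theorem~\ref{thm:flips}.
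\end{proof}

The proof of Theorem~\ref{thm:main} is complete.

\begin{example}
Let $\nu=\mathsf{ENEN}$, so that $(r_0,r_1,r_2)=(1,2,2)$. The table lists the
successive top entries along each $\nu$-Dyck path, and the resulting vertex.
\[
\begin{array}{c|ccc|c}
\mu&\text{row }0&\text{row }1&\text{row }2&(x_1,x_2)\\ \hline
\mathsf{ENEN}&1,0&2,0&0&(0,2)\\
\mathsf{NEEN}&1&2,1,0&0&(1,2)\\
\mathsf{NENE}&1&2,1&1,0&(2,3)\\
\mathsf{NNEE}&1&2&2,1,0&(2,4)\\
\mathsf{ENNE}&1,0&2&2,0&(0,4)
\end{array}
\]
Cyclically consecutive lines differ in one record, and the five points are the
vertices of a pentagon.
\end{example}

\section{Two properties of the \texorpdfstring{$\nu$}{v}-associahedron}
\label{sec:properties}

The two results below are due to Ceballos, Padrol and Sarmiento
\cite[Section~5]{CPS19}, who also describe the individual cells and develop
analogues in type~$B$; we do not treat those topics. We normalize $x_0=0$ and
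$y_b=0$. This agrees with~\eqref{eq:coordinates}, as $(0,b)\in T(\mu)$ for
every $\mu$.

\subsection{Orientation by a linear functional}

\begin{proposition}
The functionals $\sum_i x_i$ and $-\sum_j y_j$ increase strictly along every
edge that goes up in $\Tam$.
\end{proposition}

\begin{proof}
Use the notation of Lemma~\ref{lem:rotation} and put $d=x(\mu')-x(\mu)$. The
rotation changes $f$ only at $i'$. It changes $\pi$ only at the entry $c>i'$
that $\beta$ pushes directly onto~$S$, if there is one. That entry has
$f(c)=k$, and $\pi(c)$ changes from $i$ to $i'$.
By~\eqref{eq:coordinates} we have $d_0=d_i=0$ and
\[
d_{i'}=(k-j)(i'-i)>0,\qquad d_c=k(i'-i)+k(c-i')-k(c-i)=0,
\]
while $d_\ell=d_{\pi(\ell)}$ for all other $\ell\ge1$. Hence $x(\mu')\ge
x(\mu)$ coordinatewise, and then $y(\mu')\le y(\mu)$
by~\eqref{eq:coordinates}. In both cases the two vertices are distinct.
\end{proof}

\subsection{The support is an associahedron}

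Deleting the initial north steps of $\nu$ does not affect $\Tam$. The next
statement therefore covers all $m$-Tamari lattices.

\begin{proposition}
Suppose that $\nu$ starts with $\sfE$ and has no two consecutive north steps.
Then the bounded cells of $(H'_i)_{i\in[a]}$ form a regular subdivision of a
$b$-dimensional associahedron.
\end{proposition}

\begin{proof}
Put $r_{-1}=0$, so that $r_{-1}<r_0<\dots<r_{b-1}$. On arrival in a row $j<b$
the top entry is $r_j$. Hence every $T(\mu)$ contains
$K=\{(0,b)\}\cup\{(r_j,j):0\le j<b\}$. The set $Q=\{y:M'(y)\supseteq K\}$ is a
union of cells of the arrangement, and it is defined by
\begin{equation}\label{eq:Q}
y_k\le y_b\quad(0\le k<b),\qquad
y_k-y_j\le r_j(k-j)\quad(0\le j<k\le b).
\end{equation}
It is bounded, since $-r_j(b-j)\le y_j\le0$. It is convex and contains every
vertex $y(\mu)$, so it contains every bounded cell. Thus the bounded cells
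subdivide $Q$. The subdivision is regular, being given by the domains of
linearity of the convex function $\sum_i\max_{j:(i,j)\in A}(y_j-ij)$.

The inequalities~\eqref{eq:Q} are indexed by the points $(r_j,k)$ with $-1\le
j<k\le b$ and $(j,k)\ne(-1,b)$. An inequality is tight at $y\in Q$ exactly when
its point lies in $M'(y)$, so the tight points form a non-crossing set.
Conversely, let $D$ be a non-crossing set of these points. Then $K\cup D$ lies
in some $T(\mu)$, so it is a cell $C(x,y)$. Its nonempty columns agree with
those of $M'(y)$. Hence $y\in Q$, and the tight points at $y$ are exactly those
of $D$.

Finally, identify $(r_j,k)$ with the diagonal $\{j,k+1\}$ of a convex polygon
with vertices $-1,0,\dots,b+1$. For $j<j'$, the points $(r_j,k)$ and
$(r_{j'},k')$ cross if and only if $j'\le k<k'$, which is also the condition
for their diagonals to cross. So the nonempty faces of $Q$ correspond,
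reversing inclusion, to the dissections of a $(b+3)$-gon.
\end{proof}

\end{document}
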